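\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\T}{\mathcal T}
\title{\bfseries Sharp Sobolev inequalities on the sphere:\\ the exact second constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $n\ge2$, $1<p<n$ and $p^*=np/(n-p)$. Write $K_{n,p}$ for the Aubin--Talenti constant and $V_n=|\Sn|$. We prove that
\[
 \|u\|_{p^*}^\theta\le K_{n,p}^\theta\|\nabla u\|_p^\theta
 +V_n^{-\theta/n}\|u\|_p^\theta,\qquad u\in W^{1,p}(\Sn),
\]
for every $0<\theta\le\min\{p,2\}$. Both coefficients are optimal, and for $p\ne2$ only constants give equality. In particular, the second Sobolev constant of the sphere equals $V_n^{-p/n}$ for all $1<p\le2$. The bound on $\theta$ is best possible exactly when $p\ge\min\{2,\sqrt n\}$. The inequality has a version under $\operatorname{Ric}\ge(n-1)g$, which extends a theorem of Ilias from $p=2$ to all $p$.

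We also show that the admissible powers and the remainder rates found by Zhou and Zou on the sphere are the same on every closed manifold whose scalar curvature is positive somewhere.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $n\ge2$ and an exponent $1<p<n$, with Sobolev conjugate $p^*=np/(n-p)$. Aubin~\cite{Aubin} and Talenti~\cite{Talenti} found that the least constant in $\|v\|_{p^*}\le K_{n,p}\|\nabla v\|_p$ on $\R^n$ satisfies
\begin{equation}\label{eq:K}
 K_{n,p}^p=\frac1n\left(\frac{p-1}{n-p}\right)^{p-1}
 \left[\frac{\Gamma(n+1)}{|\mathbb S^{n-1}|\,\Gamma(n/p)\Gamma(n+1-n/p)}\right]^{p/n}.
\end{equation}
Let $(M,g)$ be a smooth closed connected Riemannian $n$-manifold, of volume $|M|$. By~\cite[Theorem 9]{Aubin}, each $\varepsilon>0$ admits a finite $B$ with
\begin{equation}\label{eq:eps}
 \|u\|_{p^*}^p\le(K_{n,p}^p+\varepsilon)\|\nabla u\|_p^p+B\|u\|_p^p,
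 \qquad u\in W^{1,p}(M),
\end{equation}
whereas no $\varepsilon<0$ does. For $\varepsilon\ge0$ we call the least such constant $B_\varepsilon(M,p)\in(0,\infty]$. We also let $\T(M,p)$ be the set of powers $\theta>0$ for which
\begin{equation}\label{eq:theta}
 \|u\|_{p^*}^\theta\le K_{n,p}^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta,
 \qquad u\in W^{1,p}(M),
\end{equation}
is true for some finite $B$. On the unit sphere we write $B_\varepsilon(n,p)$, $\T(n,p)$ and $V_n=|\Sn|$. The number $B_0(n,p)$ is the second Sobolev constant of the sphere. See Hebey~\cite{Hebey} and Druet--Hebey~\cite{DH} for the AB program, to which these questions belong.

That $\min\{p,2\}\in\T(M,p)$ is due to Hebey--Vaugon~\cite{HV} for $p=2$, and to Aubin--Li~\cite{AL} and Druet~\cite{Druet} in general. Druet~\cite{Druet98} showed that positive scalar curvature can obstruct larger powers. On the sphere, Zhou--Zou~\cite[Theorem 1.1]{ZZ} recently obtained the full list:
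\begin{equation}\label{eq:ZZ}
 \T(n,p)=
 \begin{cases}
 (0,p],&p\le2,\ n\le p^2,\\
 (0,\min\{2,p^*,n/p\}],&p\le2,\ n>p^2,\\
 (0,2],&p>2,\ n\ge p^2,\\
 \bigl(0,\frac{2p(n-p)}{-3p^2+np+2n}\bigr],&p>2,\ 3p-2<n<p^2,\\
 (0,p),&p>2,\ n=3p-2,\\
 (0,p],&p>2,\ n<3p-2.
 \end{cases}
\end{equation}

These results do not identify the best $B$ in~\eqref{eq:theta}. On the sphere, constant functions force $B\ge V_n^{-\theta/n}$. For $p=\theta=2$, Aubin showed that this value works, by conformal invariance; see~\cite[Theorem 5.1]{Hebey}. Ilias~\cite{Ilias} extended that inequality to manifolds of positive Ricci curvature. For $1<p<2$, the best estimate known to us is
\begin{equation}\label{eq:ZZbound}
 V_n^{-p/n}\le B_0(n,p)\le K_{n,p}^p\Bigl(\frac{n-p}p\Bigr)^p\,
 \frac{\Gamma(\frac{n+p}2)\Gamma(\frac{n-p}2)}{\Gamma(\frac n2)^2}.
\end{equation}
It is derived in~\cite[Proposition A.1]{ZZ} from the stereographic averaging of Frank--Jin--Wang--Xiong~\cite{FJWX}, and it determines $B_0(n,p)$ up to $O_n((2-p)^2)$ as $p\uparrow2$ when $n\ge3$. In the same range of $p$, Ma--Wei--Wu--Zhu~\cite{MWWZ} proved subcritical inequalities with the optimal lower-order coefficient. Their gradient coefficient tends to infinity at the critical exponent.

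Our main result is that the volume bound is the true constant, for every $p$.

\begin{theorem}[Optimal constants]\label{thm:main}
Let $n\ge2$, $1<p<n$ and $0<\theta\le\min\{p,2\}$. Then
\begin{equation}\label{eq:main}
 \|u\|_{p^*}^\theta\le K_{n,p}^\theta\|\nabla u\|_p^\theta
 +V_n^{-\theta/n}\|u\|_p^\theta
 \qquad\text{for all }u\in W^{1,p}(\Sn),
\end{equation}
and neither coefficient can be lowered, even if the other is raised. In particular,
\[
 B_0(n,p)=V_n^{-p/n}\qquad\text{whenever }p\le2 .
\]
More generally, if $(M,g)$ satisfies $\operatorname{Ric}\ge(n-1)g$, then
\begin{equation}\label{eq:ricci}
 \|u\|_{p^*}^\theta\le\Bigl(\frac{V_n}{|M|}\Bigr)^{\theta/n}
 K_{n,p}^\theta\|\nabla u\|_p^\theta+|M|^{-\theta/n}\|u\|_p^\theta
 \qquad\text{for all }u\in W^{1,p}(M).
\end{equation}
Unless $p=\theta=2$, equality holds only for constant functions.
\end{theorem}

Thus for $p\le2$ the A-program and the B-program on the sphere end in the same inequality.

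One may ask whether~\eqref{eq:main} persists for the larger powers in~\eqref{eq:ZZ}. Since $(x^\theta+y^\theta)^{1/\theta}$ is continuous and nonincreasing in $\theta$, there is a threshold $\theta_0(n,p)$ such that~\eqref{eq:main} holds if and only if $\theta\le\theta_0(n,p)$.

\begin{theorem}[The range of powers]\label{thm:range}
Let $n\ge2$ and $1<p<n$.
\begin{enumerate}[label=(\alph*)]
\item If $p\ge2$, then $\theta_0(n,p)=2$.
\item If $p<2$ and $n\le p^2$, then $\theta_0(n,p)=p$.
\item If $p<2$ and $n>p^2$, then $p<\theta_0(n,p)\le\min\{2,p^*,n/p\}$. For each $n\ge4$, the second inequality is strict when $p$ is close enough to $2$.
\end{enumerate}
\end{theorem}

The last assertion disproves the natural guess that the volume bound is correct for every admissible $\theta\le2$. We do not determine $\theta_0(n,p)$ in case (c), nor the best $B$ for $\theta>\theta_0(n,p)$.

Our last result removes the symmetry from the classification~\eqref{eq:ZZ}.

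\begin{theorem}[Closed manifolds]\label{thm:manifold}
Let $(M,g)$ be a smooth closed connected $n$-manifold and let $1<p<n$. There is a constant $C=C(M,g,p)$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\T(n,p)\subset\T(M,p)$, and $B_\varepsilon(M,p)\le CB_\varepsilon(n,p)$ for all $\varepsilon\ge0$.
\item If the scalar curvature is positive at some point, then $\T(M,p)=\T(n,p)$, and $B_\varepsilon(n,p)\le CB_\varepsilon(M,p)$ for all $\varepsilon\ge0$.
\end{enumerate}
\end{theorem}

In case (b), both the list~\eqref{eq:ZZ} and the sharp divergence rates of $B_\varepsilon$ in~\cite[Theorem 1.2]{ZZ} therefore hold on $M$ without change.

To prove Theorem~\ref{thm:main}, we avoid the $p$-Laplace equation and work with a smaller energy,
\[
 \int_{\Sn}u^pF\Bigl(\frac p{n-p}\,\frac{|\nabla u|}u\Bigr)\,dV .
\]
The convex function $F$ is defined through an ordinary differential equation. It is chosen so that two consequences of conformal invariance at $p=2$ survive for radial functions. The first is an exact identity in the spirit of Obata~\cite{Obata}; see~\cite{BVV,MWWZ} for the use of such identities in Sobolev inequalities. It shows that constants minimize the Sobolev quotient of the new energy. The second is a curve of critical points that starts at a constant and concentrates at a pole. The energy is constant along this curve, which links the growth of $F$ to $K_{n,p}V_n^{1/n}$ without evaluating any integral. Two barrier arguments then compare $F$ with the integrand of~\eqref{eq:main}. An inhomogeneous gradient integrand, of a different kind, also appears in the Euclidean Onofri inequality of del Pino--Dolbeault~\cite{dPD}.

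Section~\ref{sec:F} constructs and estimates $F$. Theorems~\ref{thm:main}, \ref{thm:range} and~\ref{thm:manifold} are proved in Sections~\ref{sec:main}, \ref{sec:range} and~\ref{sec:manifold}. Only the proof of Theorem~\ref{thm:range}(b),(c) relies on~\eqref{eq:ZZ}.

\section{Preliminaries and an auxiliary convex function}\label{sec:F}

We abbreviate
\[
 s=p^*,\quad \nu=\frac{n-p}n,\quad \beta=\frac{n-p}p,\quad
 \delta=p-2,\quad m=\min\{p,2\},\quad \bar K=K_{n,p}V_n^{1/n}.
\]
Let $d\mu=dV/|M|$ and $[u]_r=(\int|u|^r\,d\mu)^{1/r}$. Both~\eqref{eq:main} and~\eqref{eq:ricci} then read
\begin{equation}\label{eq:normalized}
 [u]_s^\theta\le\bar K^\theta[\nabla u]_p^\theta+[u]_p^\theta .
\end{equation}
Until Section~\ref{sec:proof} we assume $p\ne2$. For $p=2$ the construction below gives $F(w)=1+\nu w^2$.

\subsection{Construction}

To a real number $\eta$ we attach the quantities
\begin{equation}\label{eq:defs}
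\begin{gathered}
 k=p-1-\eta,\qquad \xi=\delta-(n+2)\eta,\qquad G=(\delta-2\eta)(k-n\eta),\\
 D=k^2-G=k(1+\eta)+n\eta(\delta-2\eta).
\end{gathered}
\end{equation}
Put $\eta_0=\delta/(n+2)$ and $k_0=p-1-\eta_0$. For $\eta$ in the closed interval with endpoints $0$ and $\eta_0$,
\begin{equation}\label{eq:positive}
 k\ge\min\{1,p-1\},\qquad p-k=1+\eta\ge\tfrac34,\qquad D\ge k(1+\eta).
\end{equation}
Consider the singular initial value problem
\begin{equation}\label{eq:ode}
 (1+Dw^2)\,w\,\eta'(w)=\xi-nk\eta(1+\eta)w^2,\qquad \eta(0)=\eta_0 .
\end{equation}

\begin{lemma}\label{lem:eta}
Problem~\eqref{eq:ode} has a smooth even solution on $\R$, which lies strictly between $0$ and $\eta_0$ for $w\ne0$. It satisfies $\eta=O(w^{-c})$ as $w\to\infty$ for some $c>0$, and
\begin{equation}\label{eq:xi}
 \xi=\frac{n(n+2)}{n+4}\,k_0\eta_0(1+\eta_0)\,w^2+O(w^4)\qquad\text{as }w\to0 .
\end{equation}
\end{lemma}

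\begin{proof}
With $x=w^2$, solutions correspond to orbits of
\[
 \dot x=2x,\qquad \dot\eta=\frac{\xi-nk\eta(1+\eta)x}{1+Dx}.
\]
The point $(0,\eta_0)$ is a saddle with eigenvalues $2$ and $-(n+2)$. Its unstable manifold is a smooth graph over the $x$-axis, and gives a smooth even solution near $w=0$. Writing $\xi=\xi_1w^2+O(w^4)$ in~\eqref{eq:ode}, we get $-2\xi_1/(n+2)=\xi_1-nk_0\eta_0(1+\eta_0)$. This is~\eqref{eq:xi}, and it places $\eta$ strictly between $0$ and $\eta_0$ for small $w>0$.

For $w>0$, the right side of~\eqref{eq:ode} has the sign of $\delta$ at $\eta=0$ and the opposite sign at $\eta=\eta_0$. So the solution never reaches either value, and by~\eqref{eq:positive} it is global. For $w\ge1$, \eqref{eq:positive} and~\eqref{eq:ode} give $w|\eta|'\le Cw^{-2}-c|\eta|$ with some $c\in(0,2)$. Hence $w^c|\eta|$ is bounded.
\end{proof}

From now on $\eta,k,\xi,G,D$ are functions of $w$. Define
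\begin{equation}\label{eq:F}
 j(w)=p\nu w\exp\int_0^w\frac{G(t)\,t}{1+D(t)t^2}\,dt,\qquad
 F(w)=1+\int_0^wj(t)\,dt,
\end{equation}
and
\[
 \Lambda=\frac{wj'}j=\frac{1+k^2w^2}{1+Dw^2},\qquad
 Q=\frac{nj}{pw}\bigl(1-k(1+\eta)w^2\bigr).
\]
The functions $F,\Lambda,Q$ are smooth and even, and $F''=j'>0$. Lemma~\ref{lem:eta} gives $\Lambda=p-1+O(w^{-c})$ at infinity. Hence there is $F_\infty\in(0,\infty)$ such that
\begin{equation}\label{eq:Finfty}
 j(w)\sim pF_\infty w^{p-1},\qquad F(w)\sim F_\infty w^p\qquad\text{as }w\to\infty .
\end{equation}
In particular, $j$ is a diffeomorphism of $\R$. The purpose of~\eqref{eq:ode} is to produce the next two identities.

\begin{lemma}\label{lem:Q}
On $\R$ we have
\begin{equation}\label{eq:Q}
 Q'=-n(1+\eta)wj',\qquad kwj+Q=(n-p)(F-wj).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:defs}, $k-\xi=1+(n+1)\eta$ and $D+n\eta(1+\eta)=k(1+(n+1)\eta)$. Thus~\eqref{eq:ode} gives
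\[
 (kw)'=k-w\eta'=(1+(n+1)\eta)\Lambda,\qquad (kwj)'=(p+n\eta)\,j\Lambda .
\]
Let $d=j(1+k^2w^2)/(pw)$, so that $Q=n(d-kwj)$. Since $(\Lambda-1)(1+k^2w^2)=Gw^2\Lambda$ and $G=(2k-p)(k-n\eta)$,
\[
 pd'=\bigl[G+2k(1+(n+1)\eta)\bigr]j\Lambda=p(k+n\eta)\,j\Lambda .
\]
Therefore $Q'=n(k-p)j\Lambda$, which is the first identity. Both sides of the second have derivative $(p-n)wj'$ and equal $n-p$ at $w=0$.
\end{proof}

\subsection{Pointwise bounds}

\begin{proposition}\label{prop:compare}
For every $w>0$,
\begin{equation}\label{eq:compare}
 F(w)^{m/p}<1+F_\infty^{m/p}w^m .
\end{equation}
\end{proposition}

\begin{proof}
Set $H=F-wj/p$ and $\ell=k-\nu$. The second identity in~\eqref{eq:Q} becomes
\begin{equation}\label{eq:H}
 H=\frac j{p\nu w}\,(1-\ell\eta w^2).
\end{equation}
Using $(p-1)(\delta-2\eta)=k\delta-p\eta$ and $n\delta+p=n(\ell+\eta)$, we find
\begin{equation}\label{eq:alg}
 \delta D-G=(p-1)D-k^2=\eta\bigl[pk+n(k\delta-p\eta)\bigr]
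 =n\eta\bigl[k\ell-\eta(1+\eta)\bigr].
\end{equation}
Since $pH'=(p-1-\Lambda)j$, it follows that
\begin{equation}\label{eq:Hprime}
 \frac{pH'}j=\frac{\delta+n\eta[k\ell-\eta(1+\eta)]w^2}{1+Dw^2}.
\end{equation}

\emph{The case $p<2$.} Here $\eta<0$ and $\delta-2\eta<0$, so $G<0$ and $j<p\nu w$ for $w>0$. Suppose that $H\ge1$ at some $w>0$. Then~\eqref{eq:H} forces $\ell\eta<0$ at that point, and~\eqref{eq:Hprime} gives $H'<0$ there. As $H(0)=1$, the maximum of $H$ over an interval $[0,w_1]$ can therefore be attained only at $0$. Thus $H<1$ on $(0,\infty)$, and
\[
 \bigl(w^{-p}(F-1)\bigr)'=pw^{-p-1}(1-H)>0 .
\]
The limit of $w^{-p}(F-1)$ at infinity is $F_\infty$, which proves~\eqref{eq:compare}.

\emph{The case $p>2$.} Put $\lambda=nk+\delta$. For $w>0$ we have $0<\eta<\delta/(n+2)<1$, whence
\begin{equation}\label{eq:order}
 0<\xi<\delta<k,\qquad 1+\eta<k,\qquad \ell-\xi=\tfrac pn+(n+1)\eta>0 .
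\end{equation}
The definitions also give
\begin{equation}\label{eq:alg2}
 G=\delta k-\eta(n\ell+\xi),\qquad
 \nu\lambda=(n-p)k+\nu\delta=(n-2)k-\delta\ell .
\end{equation}
Let $h=pH/(wj)$, so that $w^{-2}=\nu h+\ell\eta$ by~\eqref{eq:H}. We differentiate with the operator $\partial=(w^{-2}+D)\,w\frac d{dw}$. From~\eqref{eq:ode}, \eqref{eq:Hprime} and $wh'=pH'/j-(1+\Lambda)h$, we obtain
\begin{equation}\label{eq:system}
\begin{aligned}
 \partial\eta&=\xi w^{-2}-nk\eta(1+\eta),\\
 \partial h&=\eta\bigl[\lambda\ell-n\eta(1+\eta)\bigr]
   +h\bigl(\delta\nu-2w^{-2}-2k^2+G\bigr).
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{eq:barrier}
 Y:=\frac{h\xi}{\eta\lambda}>1\qquad\text{for all }w>0 .
\end{equation}
By~\eqref{eq:xi} and the bound $\nu\lambda<(n-2)k$,
\[
 \lim_{w\downarrow0}Y\ge\frac{n(n+2)}{(n+4)(n-2)}>1 .
\]
So it is enough to show that $\partial Y>0$ wherever $Y=1$. At such a point $h=\eta\lambda/\xi$, and
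\[
 \xi w^{-2}=\eta(\nu\lambda+\ell\xi)=\eta\bigl[(n-2)k-(n+2)\eta\ell\bigr].
\]
Write $\gamma=2k+\eta(nk+(n+2)\ell)$. We substitute into~\eqref{eq:system}, using~\eqref{eq:alg2}, $\xi\ell+\delta\nu=\delta k-(n+2)\eta\ell$ and $\delta-k=\eta-1$. The result is
\[
 \frac{\partial\eta}\eta=-\gamma,\qquad
 \frac{\partial h}h=-\gamma+\eta\Bigl[(n+2)\nu-\xi-\frac{2\nu\lambda}\xi
   -\frac{n(1+\eta)\xi}\lambda\Bigr].
\]
Since $\partial\xi=-(n+2)\partial\eta$ and $\partial\lambda=-n\,\partial\eta$, this yields
\[
 \frac{\partial Y}\eta=(n+2)\nu-\xi-\frac{n(1+\eta)\xi}\lambda
 +\frac{(n+2)\gamma-2\nu\lambda}\xi-\frac{n\gamma}\lambda .
\]
By~\eqref{eq:order}, $n(1+\eta)<\lambda$ and $n/\lambda<1/\xi$. Moreover $\gamma>2k$, and $\nu\lambda<(n-p+1)k$ by~\eqref{eq:alg2}. Hence
\[
 \frac{\partial Y}\eta>-2\xi+\frac{(n+1)\gamma-2\nu\lambda}\xi
 >-2\xi+\frac{2pk}\xi>2(p-\xi)>0,
\]
and~\eqref{eq:barrier} follows. In particular $h>0$.

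Now let $\Psi=F^{2/p-1}j/(pw)$, the derivative of $F^{2/p}$ with respect to $w^2$. As $pF=(1+h)wj$, we have $w\Psi'/\Psi=\Lambda-1-\delta/(1+h)$. With~\eqref{eq:alg}, this gives
\[
 (1+h)\frac{\partial\Psi}\Psi=(1+h)G-\delta(w^{-2}+D)
 =h(G-\delta\nu)-\eta\bigl[\lambda\ell-n\eta(1+\eta)\bigr].
\]
By~\eqref{eq:order} and~\eqref{eq:alg2}, $G-\delta\nu=\ell\xi+\eta(2\ell-\xi)>\ell\xi$. The right side therefore exceeds $\ell(h\xi-\eta\lambda)$, which is positive by~\eqref{eq:barrier}. So $\Psi$ is strictly increasing, and its limit is $F_\infty^{2/p}$ by~\eqref{eq:Finfty}. Integration in $w^2$ proves~\eqref{eq:compare}.
\end{proof}

\section{Optimal constants}\label{sec:main}

Let $r$ be the distance from a fixed pole of $\Sn$, and put $\rho=\sin^{n-1}r$. We write a positive radial function as $u=e^{-\beta\phi(r)}$. Then
\[
 u^p=e^{-(n-p)\phi},\qquad u^s=e^{-n\phi},\qquad \frac{|\nabla u|}{\beta u}=|\phi'| .
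\]
In this section primes denote derivatives in $r$. The Euler--Lagrange equation of $\int(u^pF(\phi')-\nu u^s)\rho\,dr$ is
\begin{equation}\label{eq:EL}
 (u^p\rho J)'=(n-p)\rho\,\bigl(u^s-u^pF(w)\bigr),
\end{equation}
where $w=\phi'$ and $J=j(w)$. Equivalently,
\begin{equation}\label{eq:EL2}
 (\rho J)'=(n-p)\rho\,\bigl(wJ-F(w)+e^{-p\phi}\bigr).
\end{equation}

\subsection{An identity of Obata type}

\begin{lemma}\label{lem:obata}
Let $w$ be a smooth function on a subinterval of $(0,\pi)$, and let $J=j(w)$. Set
\[
 E=J'-\bigl(\cot r-k(w)w\bigr)J,\qquad \Pi=nJ\cot r+Q(w).
\]
Then
\begin{equation}\label{eq:obata}
 \Pi'+pw\Pi=n\bigl(\cot r-(1+\eta(w))w\bigr)E .
\end{equation}
If $w=\phi'$, then~\eqref{eq:EL2} is equivalent to
\begin{equation}\label{eq:EL3}
 E+\Pi=(n-p)e^{-p\phi}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in~\eqref{eq:Q} gives
\[
 \Pi'=n\bigl(\cot r-(1+\eta)w\bigr)J'-nJ(1+\cot^2r).
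\]
Insert $J'=E+(\cot r-kw)J$. Since $k+1+\eta=p$, the terms without $E$ add up to
\[
 nJ\bigl(-pw\cot r+k(1+\eta)w^2-1\bigr)=-pw\Pi .
\]
This proves~\eqref{eq:obata}. The second identity in~\eqref{eq:Q} gives $E+\Pi=(\rho J)'/\rho+(n-p)(F(w)-wJ)$, and the last assertion follows.
\end{proof}

\subsection{Minimality of constants}

\begin{proposition}\label{prop:radial}
Every smooth positive radial function $u$ on $\Sn$ satisfies
\begin{equation}\label{eq:radial}
 [u]_s^p\le\int_{\Sn}u^pF\Bigl(\frac{|\nabla u|}{\beta u}\Bigr)\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Fix $I=[r_0,r_1]\subset(0,\pi)$, and let $L$ be any number with
\begin{equation}\label{eq:L}
 j(L)\min_I\rho>(n-p)\int_I\rho\,dr .
\end{equation}
We minimize
\[
 \mathcal Q(\phi)=\int_Iu^pF(\phi')\rho\,dr\Big/\Bigl(\int_Iu^s\rho\,dr\Bigr)^\nu,
 \qquad u=e^{-\beta\phi},
\]
over Lipschitz functions $\phi$ on $I$ with $|\phi'|\le L$. The quotient is unchanged when a constant is added to $\phi$. By the Arzel\`a--Ascoli theorem and the convexity of $F$, a minimizer exists. We normalize it by $\int_Iu^pF(w)\rho\,dr=\int_Iu^s\rho\,dr$, where $w=\phi'$.

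We first show that the constraint is inactive. Define a Lipschitz function $J$ by~\eqref{eq:EL} and $J(r_0)=0$; we do not yet know that $J=j(w)$. The normalization gives $J(r_1)=0$. Given a measurable $\tilde w$ with $|\tilde w|\le L$, take $\psi$ with $\psi'=\tilde w-w$. The right derivative of $\mathcal Q(\phi+t\psi)$ at $t=0$ is nonnegative, so
\[
 0\le\int_I\bigl[u^pj(w)\psi'+(n-p)(u^s-u^pF(w))\psi\bigr]\rho\,dr
 =\int_Iu^p\rho\,(j(w)-J)(\tilde w-w)\,dr .
\]
Hence, for almost every $r$, the number $w(r)$ minimizes $z\mapsto F(z)-J(r)z$ on $[-L,L]$. Comparison with $z=0$ gives $wJ-F(w)\ge-1$, and then~\eqref{eq:EL2} gives
\begin{equation}\label{eq:apriori}
 (\rho J)'\ge-(n-p)\rho .
\end{equation}
Integrating from either end of $I$, we get $|\rho J|\le(n-p)\int_I\rho\,dr$. By~\eqref{eq:L}, $|J|<j(L)$. The minimum over $[-L,L]$ is therefore interior, and $J=j(w)$. Since $j^{-1}$ is smooth, \eqref{eq:EL2} now shows that $\phi$ is smooth.

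By~\eqref{eq:EL3}, $(E+\Pi)'+pw(E+\Pi)=0$. Subtracting~\eqref{eq:obata}, we arrive at
\[
 E'+\bigl(pw+n\cot r-n(1+\eta)w\bigr)E=0 .
\]
So $E$ either vanishes identically or has no zero. On the other hand, let $\omega=\exp\int_{r_0}^r(kw-\cot)$. Then $(\omega J)'=\omega E$, and the boundary values of $J$ give $\int_I\omega E\,dr=0$. Thus $E\equiv0$, then $J\equiv0$, and $\phi$ is constant.

As $L$ can be arbitrarily large, $\mathcal Q(\phi)\ge(\int_I\rho\,dr)^{1-\nu}$ for every Lipschitz $\phi$. Letting $I$ increase to $(0,\pi)$ proves~\eqref{eq:radial}.
\end{proof}

\subsection{A concentrating family of extremals}

\begin{proposition}\label{prop:family}
There are positive Lipschitz radial functions $u_a$, $a\ge0$, such that
\begin{equation}\label{eq:family}
 \int_{\Sn}u_a^s\,d\mu
 =\int_{\Sn}u_a^pF\Bigl(\frac{|\nabla u_a|}{\beta u_a}\Bigr)\,d\mu=1,
 \qquad \lim_{a\to\infty}[u_a]_p=0 .
\end{equation}
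Consequently, $F_\infty\le(\beta\bar K)^p$.
\end{proposition}

\begin{proof}
We solve $E=0$ with $J=y\sin r$, that is,
\[
 y'=-k(w)\,w\,y,\qquad w=j^{-1}(y\sin r),\qquad y(0)=a .
\]
This equation is smooth up to both poles. Its solution satisfies $0\le y\le a$, so it exists on $[0,\pi]$ and is smooth in $(r,a)$. Also $w\ge0$.

The function $\Pi=ny\cos r+Q(w)$ has $\Pi(0)=na+n-p$, and $\Pi'=-pw\Pi$ by~\eqref{eq:obata}. Hence $\Pi>0$. Define $\phi_a$ by $\Pi=(n-p)e^{-p\phi_a}$, and let $u_a=e^{-\beta\phi_a}$. Then $\phi_a'=w$ and~\eqref{eq:EL3} holds. So $\phi_a$ solves~\eqref{eq:EL}, with $\rho J=0$ at both poles.

Let $\mathcal N(a)$ and $\mathcal F(a)$ be the first and second integrals in~\eqref{eq:family}. Integrating~\eqref{eq:EL} gives $\mathcal F=\mathcal N$. Multiplying~\eqref{eq:EL} by $\psi=\partial\phi_a/\partial a$ and integrating by parts gives
\[
 \frac{d\mathcal F}{da}=\int u_a^p\bigl(J\psi'-(n-p)F(w)\psi\bigr)\,d\mu
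 =-(n-p)\int u_a^s\psi\,d\mu=\nu\frac{d\mathcal N}{da}.
\]
Since $\nu\ne1$, both functions are constant. They equal $1$ because $u_0\equiv1$.

Fix $r\in(0,\pi)$. By convexity $wj(w)-F(w)\ge-1$, so~\eqref{eq:apriori} holds. Integrating it over $(r,\pi)$ bounds $y(r)$ independently of $a$. By~\eqref{eq:positive}, $k_+:=\sup k<p$. Since $y(r)=a\exp(-\int_0^rkw)$ and $w\ge0$,
\[
 \Pi(r)=\Pi(0)\exp\Bigl(-p\int_0^rw\Bigr)
 \le(na+n-p)\Bigl(\frac{y(r)}a\Bigr)^{p/k_+}\longrightarrow0
 \qquad\text{as }a\to\infty .
\]
Thus $u_a\to0$ almost everywhere. As $[u_a]_s=1$ and $s>p$, we conclude that $[u_a]_p\to0$.

Finally, let $0<A<F_\infty$. By~\eqref{eq:Finfty}, $F(w)\ge A|w|^p-C_A$, so~\eqref{eq:family} gives $[\nabla u_a]_p^p\le\beta^p/A+o(1)$. Aubin's inequality~\eqref{eq:eps}, applied to $u_a$, yields $1\le(\bar K^p+\varepsilon)\beta^p/A$ for every $\varepsilon>0$. Let $\varepsilon\downarrow0$ and $A\uparrow F_\infty$.
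\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove~\eqref{eq:normalized} for $\theta=m$. For $p=2$ it is the theorem of Aubin and Ilias, so let $p\ne2$. For $z\ge0$ put
\[
 \mathcal G(t,z)=t^pF\bigl(z/(\beta t)\bigr)\quad(t>0),\qquad
 \mathcal G(0,z)=F_\infty(z/\beta)^p .
\]
By~\eqref{eq:Finfty}, $\mathcal G$ is continuous on $[0,\infty)^2$. Propositions~\ref{prop:compare} and~\ref{prop:family} give
\begin{equation}\label{eq:G}
 \mathcal G(t,z)\le(t^m+\bar K^mz^m)^{p/m},
 \qquad\text{with strict inequality if }t,z>0 .
\end{equation}
Any nonnegative radial $v\in W^{1,p}(\Sn)$ is a limit in $W^{1,p}$ of smooth positive radial functions. By~\eqref{eq:G} we may pass to the limit in~\eqref{eq:radial}. Using also the triangle inequality in $L^{p/m}$, we obtain
\begin{equation}\label{eq:chain}
 [v]_s^m\le\Bigl(\int\mathcal G(v,|\nabla v|)\,d\mu\Bigr)^{m/p}
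 \le\bigl[v^m+\bar K^m|\nabla v|^m\bigr]_{p/m}
 \le[v]_p^m+\bar K^m[\nabla v]_p^m .
\end{equation}
If equality holds throughout, then $v|\nabla v|=0$ almost everywhere by~\eqref{eq:G}, so $v$ is constant.

Now let $\operatorname{Ric}\ge(n-1)g$, which includes $M=\Sn$, and let $u\in W^{1,p}(M)$. Let $v$ be the radial nonincreasing function on $\Sn$ with the same distribution as $|u|$ for the normalized measures. The L\'evy--Gromov inequality implies that $v\in W^{1,p}(\Sn)$ and $[\nabla v]_p\le[\nabla u]_p$; see~\cite{BM,Ilias}. Hence~\eqref{eq:chain} proves~\eqref{eq:normalized} for $\theta=m$. Equality forces $|u|$, and therefore $u$, to be constant.

For $\theta<m$ and any $p$, use $(x^m+y^m)^{1/m}\le(x^\theta+y^\theta)^{1/\theta}$, which is strict when $x,y>0$. The lower-order coefficient in~\eqref{eq:main} is optimal because constants give equality. A smaller gradient coefficient would imply~\eqref{eq:eps} for some $\varepsilon<0$, which is impossible.
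\qed

\section{The range of powers}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $f$ be a nonzero spherical harmonic of degree one. As $t\to0$,
\begin{equation}\label{eq:expand}
 [1+tf]_s^\theta-[1+tf]_p^\theta=\tfrac\theta2(s-p)[f]_2^2\,t^2+o(t^2).
\end{equation}
The gradient term in~\eqref{eq:normalized} has order $|t|^\theta$, so $\theta_0\le2$. Clearly $\theta_0\in\T(n,p)$ as well. Together with Theorem~\ref{thm:main} and~\eqref{eq:ZZ}, this proves (a), (b) and the upper bound in (c).

Let $p<2$, $n>p^2$ and $\theta_*=\min\{2,s,n/p\}>p$. For $u\ge0$ with $[u]_s=1$, write $x=\bar K[\nabla u]_p$ and $y=[u]_p\le1$. If $x\le1$, then
\begin{equation}\label{eq:ends}
 1\le x^{\theta_*}+Cy^{\theta_*},\qquad 1\le y^{\theta_*}+Cx^{\theta_*}.
\end{equation}
The first inequality is part of~\eqref{eq:ZZ}. For the second, let $\bar u=\int u\,d\mu\le y$. We integrate
\[
 u^s\le\bar u^s+s\bar u^{s-1}(u-\bar u)
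 +C\bigl(|u-\bar u|^s+|u-\bar u|^{\min\{2,s\}}\bigr)
\]
and apply the Sobolev--Poincar\'e inequality $[u-\bar u]_s\le Cx$.

Suppose that $\theta_0=p$. Then there are $\theta_i\downarrow p$ and $u_i\ge0$ with $[u_i]_s=1$ and $x_i^{\theta_i}+y_i^{\theta_i}<1$. For large $i$, \eqref{eq:ends} gives $y_i^{\theta_i}<Cy_i^{\theta_*}$ and $x_i^{\theta_i}<Cx_i^{\theta_*}$. So along a subsequence $x_i\to x>0$ and $y_i\to y>0$, with $x^p+y^p\le1$. We may assume that $u_i\rightharpoonup u$ in $W^{1,p}$, so that $[u]_p=y$ and $\tau:=[u]_s^s\in(0,1]$. The concentration-compactness lemma of Lions~\cite[Lemma I.1]{Lions} gives $x^p\ge\bar K^p[\nabla u]_p^p+(1-\tau)^\nu$. By Theorem~\ref{thm:main},
\[
 1\ge\bar K^p[\nabla u]_p^p+[u]_p^p+(1-\tau)^\nu\ge\tau^\nu+(1-\tau)^\nu .
\]
As $\nu<1$, we get $\tau=1$, and $u$ gives equality in Theorem~\ref{thm:main}. Thus $u\equiv1$ and $y=1$, contradicting $x>0$. Hence $\theta_0>p$.

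Finally, let $n\ge4$ and let $p<2$ be close to $2$, so that $\theta_*=2$. If $\theta_0=2$, then~\eqref{eq:expand} and $[\nabla f]_p^2\le[\nabla f]_2^2=n[f]_2^2$ give $n\bar K^2\ge s-p$. By~\eqref{eq:K},
\[
 \frac{n\bar K^2}{s-p}=\nu^{2/p-1}\,\frac{(p-1)^{2-2/p}}{p^2}
 \left[\frac{V_n\Gamma(n+1)}{|\mathbb S^{n-1}|\,\Gamma(n/p)\Gamma(n+1-n/p)}\right]^{2/n}.
\]
This equals $1$ at $p=2$, where $\bar K^2=4/(n(n-2))$. There the three factors have logarithmic derivatives $\frac12\log\frac n{n-2}$, $0$ and $-\frac1n$, whose sum is positive. So the ratio is less than $1$ for $p$ slightly below $2$, and $\theta_0<2$.
\end{proof}

\section{Optimal powers on closed manifolds}\label{sec:manifold}

Let $I_M(t)$ be the least perimeter of a subset of $M$ of volume $t$. For a point $o$ of a closed $n$-manifold $N$ and small $t$, let $P_{N,o}(t)$ be the perimeter of the geodesic ball about $o$ of volume $t$. The next lemma combines symmetrization with a truncation in height. A related truncation is used in~\cite[Lemma 4.2]{ZZ}. We keep the truncation level as a background instead of subtracting it, which allows all powers up to $s$.

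\begin{lemma}[Transfer between manifolds]\label{lem:transfer}
Let $M,N$ be closed connected $n$-manifolds with $I_M(t)\ge P_{N,o}(t)$ for all small $t$, and let $0<\theta\le s$. Suppose that
\[
 \|v\|_s^\theta\le A\|\nabla v\|_p^\theta+B\|v\|_p^\theta
 \qquad\text{for all }v\in W^{1,p}(N).
\]
Then the same inequality holds on $M$ with coefficients $A$ and $C(1+B)$, where $C$ does not depend on $A$ or $B$.
\end{lemma}

\begin{proof}
By density, it is enough to treat a Lipschitz function $u$ on $M$. Let $u^*$ be the decreasing rearrangement of $|u|$ on $(0,|M|)$. Fix a small $t_0>0$, and define on $N$
\[
 v(x)=u^*\bigl(\min\{t(x),t_0\}\bigr),
\]
where $t(x)$ is the volume of the ball about $o$ of radius $d(o,x)$. The coarea formula and the P\'olya--Szeg\H{o} principle give
\[
 \|\nabla v\|_p^p=\int_0^{t_0}\bigl(P_{N,o}\,|(u^*)'|\bigr)^p\,dt
 \le\int_0^{t_0}\bigl(I_M\,|(u^*)'|\bigr)^p\,dt\le\|\nabla u\|_p^p .
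\]
The level $b=u^*(t_0)$ satisfies $t_0b^p\le\|u\|_p^p$, and
\[
 \|v\|_p^p\le\|u\|_p^p+|N|b^p,\qquad \|u\|_s^s\le\|v\|_s^s+|M|b^s .
\]
Hence $\|v\|_p\le C\|u\|_p$. Since $\theta\le s$, also $\|u\|_s^\theta\le\|v\|_s^\theta+C\|u\|_p^\theta$. Applying the hypothesis to $v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
First, $\T(M,p)\subset(0,s]$ for every $M$, by the test used on the sphere in~\cite[Proposition 4.4]{ZZ}. Indeed, take concentrating cut-off Talenti functions $U_i\ge0$ with $\|U_i\|_s\to1$, $K_{n,p}\|\nabla U_i\|_p\to1$ and $\|U_i\|_p\to0$. Testing~\eqref{eq:theta} with $U_i+b$ gives $(1+|M|b^s)^{\theta/s}\le1+Cb^\theta$ for all $b>0$. Letting $b\downarrow0$ shows that $\theta\le s$.

Let $\Sn_R$ be the round sphere of radius $R$. By scaling,
\[
 \T(\Sn_R,p)=\T(n,p),\qquad B_\varepsilon(\Sn_R,p)=R^{-p}B_\varepsilon(n,p).
\]
Since $B_\varepsilon(N,p)\ge|N|^{-p/n}$, the additive constant in Lemma~\ref{lem:transfer} can be absorbed. So it remains to verify the hypothesis of that lemma in each direction.

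For (a), choose $R$ so that the sectional curvature of $M$ is less than $R^{-2}$. Morgan--Johnson~\cite[Theorem 4.4]{MJ} proved that a region of small volume in $M$ then has at least the perimeter of a ball of the same volume in $\Sn_R$. Thus Lemma~\ref{lem:transfer} applies to the pair $(M,\Sn_R)$.

For (b), choose $o\in M$ and $R$ with $\operatorname{Scal}(o)>n(n-1)R^{-2}$. We compare $M$ and $\Sn_R$ through the standard expansion
\[
 P_{M,o}(t)=c_nt^{1-1/n}\bigl(1-c_n'\operatorname{Scal}(o)\,t^{2/n}+o(t^{2/n})\bigr),
 \qquad c_n,c_n'>0 .
\]
Balls are isoperimetric in $\Sn_R$, so $I_{\Sn_R}(t)\ge P_{M,o}(t)$ for small $t$. Thus Lemma~\ref{lem:transfer} applies to the pair $(\Sn_R,M)$.
\end{proof}

\end{document}
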